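# A short proof of convergence of the generalized complex Monge–Ampère flow on Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of W. Sun's theorems on long-time existence and smooth convergence of the flow for generalized complex Monge–Ampère type equations. One argument covers the Hermitian case, the Kähler case and the generalized $J$-flow, for arbitrary initial data. The estimates up to second order use only linear algebra, the maximum principle, the sub-mean value inequality and Jensen's inequality.

## 1. The theorem

Let $M$ be a compact connected complex manifold of dimension $n\ge2$ with Hermitian metrics $\omega$ and $\chi$. We identify a form $\frac{\sqrt{-1}}2\sum X_{i\bar j}\,dz^i\wedge d\bar z^j$ with the matrix $(X_{i\bar j})$, and write $g$ for the matrix of $\omega$. A smooth real function $\phi$ is *admissible* if $\chi_\phi:=\chi+\frac{\sqrt{-1}}2\partial\bar\partial\phi>0$.

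Fix a smooth function $\psi>0$ and constants $b_1,\dots,b_n\ge0$, not all zero. For a form $X>0$ with eigenvalues $\lambda_i$ relative to $\omega$, put
$$
P(X,g)=\frac{\sum_\alpha b_\alpha X^{n-\alpha}\wedge\omega^\alpha}{X^n}
=\sum_{\alpha=1}^n c_\alpha\,\sigma_\alpha(\lambda_1^{-1},\dots,\lambda_n^{-1}),
\qquad F(X)=-\log\big(\psi P(X,g)\big).
$$
Here $c_\alpha=b_\alpha/\binom n\alpha$, and $\sigma_\alpha$ is the elementary symmetric function. The generalized Monge–Ampère equation for a pair $(\phi,b)$, with $b\in\mathbb R$, is
$$
\chi_\phi^n=e^b\psi\sum_\alpha b_\alpha\chi_\phi^{n-\alpha}\wedge\omega^\alpha,
\qquad\text{that is,}\qquad F(\chi_\phi)=b. \tag{1}
$$

Fix a smooth $\Phi:\mathbb R\to\mathbb R$ with $\Phi(0)=0$, $\Phi'>0$ and $\Phi''\le0$, and put $G=\Phi\circ F$. We study the flow
$$
\partial_tu=G(\chi_u),\qquad u(\cdot,0)=u_0\ \text{ admissible}. \tag{2}
$$
Sun's flow is the case $\Phi(s)=s$, $u_0=0$. We use two hypotheses.

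**(Cone)** There is $v\in C^2(M)$ with $\chi_v>0$ and
$$
n\chi_v^{n-1}>\psi\sum_{\alpha=1}^{n-1}(n-\alpha)b_\alpha\,\chi_v^{n-\alpha-1}\wedge\omega^\alpha .
$$

**(N)** There is no strict subsolution: $\min_M F(\chi_\phi)\le0$ for every admissible $\phi$.

Constants depend only on $M,\omega,\chi,\psi,b_\alpha,v,\Phi,u_0$ unless stated otherwise. In particular they do not depend on time.

**Theorem.** *Assume (Cone).*

**(a)** *The flow (2) has a smooth admissible solution for all $t\ge0$, and*
$$
\operatorname{tr}_\omega\chi_u(x,t)\le Ce^{A(u(x,t)-m(t))},\qquad m(t):=\min_{M\times[0,t]}u. \tag{3}
$$

**(b)** *If (N) also holds, then $\operatorname{osc}_Mu(\cdot,t)\le C$ for all $t$. Moreover, there are an admissible solution $(u_\infty,b)$ of (1) and a number $\delta>0$ such that*
$$
\|u(\cdot,t)-\Phi(b)t-u_\infty\|_{C^k(M)}\le C_ke^{-\delta t}\qquad\text{for every }k .
$$
*The number $b$ is the only one for which (1) has an admissible solution.*

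**(c)** *Condition (N) holds in each of the following cases:*

- (i) $\chi^n\le\psi\sum_\alpha b_\alpha\chi^{n-\alpha}\wedge\omega^\alpha$;
- (ii) *$\chi$ and $\omega$ are Kähler, and* $\psi\ge c:=\int_M\chi^n\big/\sum_\alpha b_\alpha\int_M\chi^{n-\alpha}\wedge\omega^\alpha$.

*In case (ii) with $\psi\equiv c$, one has $b=0$.*

By (b), the normalized solution $u-\int u\,\omega^n/\int\omega^n$ converges smoothly to a solution of (1). The Theorem therefore contains all the results stated in the introduction of [Su1]:

- Theorem 1.1 there is (a).
- Theorems 1.3 and 1.5 are (b) in cases (i) and (ii).
- Corollary 1.4 follows because (Cone) does not involve $b_n$, while (i) holds once $b_n\ge\max_M\chi^n/(\psi\omega^n)$.
- Theorem 1.6, on the generalized $J$-flow, is case (ii) with $\psi\equiv c$ and $\Phi(s)=(1-e^{-s})/c$.

## 2. Previous proofs and what is new

Convergence under the cone condition is due to Song–Weinkove [SW] for the $J$-flow and to Fang–Lai–Ma [FLM] for inverse $\sigma_k$ flows. Collins–Székelyhidi [CS] studied sums of these operators on Kähler manifolds.

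Sun's proof [Su1] has the following ingredients:

- a strong concavity inequality for $\sigma_k$ from [GLZ, FLM];
- commutation formulas for the Chern connection, a completed square involving torsion, and an auxiliary term of Phong–Sturm [PS];
- the $C^0$ estimate of Tosatti–Weinkove [TW], which uses Moser iteration and a Gauduchon metric;
- a separate argument with energy functionals in the Kähler case;
- the Li–Yau type Harnack inequality of Gill [Gi].

Phong–Tô [PT] later gave a theory for a much larger class of concave flows, extending the elliptic theory of Guan [Gu] and Székelyhidi [Sz]; see also [Su2]. That route uses the parabolic Alexandrov–Bakelman–Pucci inequality, a second order estimate in terms of the gradient, and a blow-up argument with a Liouville theorem. For elliptic equations, Guo–Song [GS2] recently replaced the blow-up argument by a stability estimate based on an auxiliary Monge–Ampère equation. They also characterized elliptic solvability by a min–max invariant, the sup-slope [GS1]. Condition (N) is a bound on the dual max–min quantity, which also appears in [GS1].

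The contribution of this paper is the proof, which uses none of these tools. Four elementary steps replace them in the estimates up to second order.

1. **Concavity comes from the Cauchy–Binet formula** (Lemma 1). This computation, of Chern–Lu type [Lu], gives both concavity and the good third order term. No second derivatives of symmetric functions or eigenvalues are computed.
2. **The test function contains $\log(1+\lambda_{\max})$ in place of $\log\lambda_{\max}$** (Proposition 3). The added $1$ absorbs all torsion in a single Cauchy–Schwarz inequality. No connection, auxiliary term or gradient estimate is needed.
3. **The sub-mean value inequality replaces Moser iteration** (Lemma 4).
4. **A time average of the flow replaces the energy functionals** (Proposition 5). This reduces the Hermitian and Kähler cases to the single condition (N).

To my knowledge these steps have not been used for this problem before. The only results quoted are the classical theorems on uniformly parabolic equations stated in Section 6. They are applied after uniform parabolicity has been proved.

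## 3. Two pointwise facts

In matrix terms $P(X,g)=\sum c_\alpha\sigma_\alpha(X^{-1}g)$, where $\sigma_\alpha$ of a matrix is the sum of its principal $\alpha\times\alpha$ minors. At a diagonal matrix, the first variation of a principal minor involves only diagonal entries. So at $X=\operatorname{diag}(\lambda_i)$, $g=I$,
$$
d(-\log P)(\dot X,\dot g)=\sum_if_i\,(\dot X_{i\bar i}-\lambda_i\dot g_{i\bar i}),
\qquad f_i:=-\frac{\partial\log P}{\partial\lambda_i}. \tag{4}
$$
The quantity $\lambda_if_iP$ is the sum of those terms of $P$ that contain $\lambda_i^{-1}$. Hence
$$
0<\lambda_if_i\le1. \tag{5}
$$
In particular $F$ and $G$ are increasing in $X$, and (2) is parabolic.

For a smooth positive Hermitian matrix function $Y$ of one complex variable $\zeta$, put
$$
\Theta(Y)=\big(Y_{\zeta\bar\zeta}-Y_\zeta Y^{-1}(Y_\zeta)^*\big)\big|_{\zeta=0}.
$$

**Lemma 1.** *Let $X(\zeta)$ and $g(\zeta)$ be two such functions, with $X(0)=\operatorname{diag}(\lambda_i)$ and $g(0)=I$. Then at $\zeta=0$,*
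$$
-\partial_\zeta\partial_{\bar\zeta}\log P(X,g)\le\sum_if_i\big(\Theta(X)_{i\bar i}-\lambda_i\Theta(g)_{i\bar i}\big).
$$
*Consequently $F$ and $G$ are concave functions of $X>0$.*

*Proof.* For $Y=X$ and $Y=g$, set
$$
H_Y(\zeta)=\big(Y(0)+\zeta Y_\zeta(0)\big)Y(0)^{-1/2},\qquad \widehat Y=H_YH_Y^*.
$$
At $\zeta=0$, the functions $Y$ and $\widehat Y$ agree to first order, and $(Y-\widehat Y)_{\zeta\bar\zeta}=\Theta(Y)$. By the chain rule and (4), the right side of the claimed inequality minus the left side equals $\partial_\zeta\partial_{\bar\zeta}\log P(\widehat X,\widehat g)$ at $0$.

The matrix $E=H_X^{-1}H_g$ is holomorphic near $0$, and $\widehat X^{-1}\widehat g$ is similar to $EE^*$. By the Cauchy–Binet formula,
$$
P(\widehat X,\widehat g)=\sum_\alpha c_\alpha\sum_{|I|=|J|=\alpha}|\det E_{IJ}|^2 .
$$
This is a sum of squared moduli of holomorphic functions, so its logarithm is subharmonic. The inequality follows.

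For concavity, take $g\equiv I$ and $X=\operatorname{diag}(\lambda_i)+(\zeta+\bar\zeta)B$ with $B$ Hermitian. Then $\Theta(X)=-BX(0)^{-1}B\le0$, so the second derivative of $F$ in the direction $B$ is nonpositive. Since $\Phi$ is concave and increasing, $G$ is concave too. ∎

**Lemma 2.** *Assume (Cone). There are $\varepsilon,R>0$ such that, for every point of $M$ and every unit $(1,0)$-covector $\xi$ there, the form*
$$
Z=\chi_v-\varepsilon\omega+R\eta,\qquad \eta=\tfrac{\sqrt{-1}}2\,\xi\wedge\bar\xi,
$$
*is positive and satisfies $G(Z)\ge\varepsilon$.*

*Proof.* For small $\varepsilon_0>0$, the form $Y=\chi_v-\varepsilon_0\omega$ is positive and still satisfies the strict inequality in (Cone). Since $\eta\wedge\eta=0$, the top degree form
$$
(Y+R\eta)^n-\psi\sum_\alpha b_\alpha(Y+R\eta)^{n-\alpha}\wedge\omega^\alpha
$$
is an affine function of $R$. Its slope is
$$
\eta\wedge\Big(nY^{n-1}-\psi\sum_{\alpha<n}(n-\alpha)b_\alpha Y^{n-\alpha-1}\wedge\omega^\alpha\Big)>0.
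$$
The unit covectors form a compact set, so one value $R>0$ makes this form positive for all $\xi$. This says $F(Y+R\eta)>0$. By compactness again, $G(Y+R\eta)\ge\varepsilon_1>0$. Since $G$ is increasing, $\varepsilon=\min(\varepsilon_0,\varepsilon_1)$ works. ∎

## 4. The second order estimate

Let $u$ be a smooth admissible solution of (2) on $M\times[0,T)$. Write $X=\chi_u$, and let $L=G^{i\bar j}\partial_i\partial_{\bar j}$ be the linearized operator, where $G^{i\bar j}=\partial G/\partial X_{i\bar j}$.

Differentiating (2) gives $(\partial_t-L)u_t=0$. By the maximum principle, $u_t$ stays between its initial extreme values. So does $F(X)=\Phi^{-1}(u_t)$. Therefore
$$
|u_t|+|F(X)|+\Phi'(F(X))\le C. \tag{6}
$$

As in [SW, FLM, Su1], we use $u-v$ as a barrier.

**Proposition 3.** *Under (Cone), estimate (3) holds on $M\times[0,T)$ with constants independent of $T$.*

*Proof.* Fix $t<T$. Let $(p,t_0)$ be a maximum point on $M\times[0,t]$ of
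$$
Q=\log(1+\lambda_{\max})-A(u-v),
$$
where $A>0$ is chosen below. It suffices to bound $\lambda_{\max}(p,t_0)$, because $Q(x,t)\le Q(p,t_0)$ and $u(p,t_0)\ge m(t)$ then give (3). We may therefore assume $t_0>0$.

Take a chart from a fixed finite atlas, and make an affine change of coordinates so that at $(p,t_0)$
$$
g=I,\qquad X=\operatorname{diag}(\lambda_i),\qquad\lambda_1=\lambda_{\max}.
$$
The linear parts of these changes lie in a compact subset of $GL_n(\mathbb C)$. So the derivatives of $g$, $\chi$ and $\log\psi$ up to second order at $p$ are uniformly bounded. All derivatives below are ordinary partial derivatives, evaluated at $(p,t_0)$. At that point
$$
L=\sum_ia_i\partial_i\partial_{\bar i},\qquad a_i=\Phi'f_i,\qquad 0<a_i\le C/\lambda_i,
$$
by (5) and (6). Put $a=\sum_i a_i$.

Define the local function $W=X_{1\bar1}+g_{1\bar1}$. We have $W/g_{1\bar1}\le1+\lambda_{\max}$, with equality at $(p,t_0)$. So $\log(W/g_{1\bar1})-A(u-v)$ is also maximal there, and
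$$
A(\partial_t-L)(u-v)\le(\partial_t-L)\log(W/g_{1\bar1}). \tag{7}
$$

*The right side of (7).* Since $\Phi''\le0$, equation (2) gives $\partial_tW\le\Phi'\,\partial_1\partial_{\bar1}\big(F(X)\big)$. Apply Lemma 1 along the $z^1$-axis, where
$$
\Theta(X)_{i\bar i}=\partial_1\partial_{\bar1}X_{i\bar i}-\sum_j\frac{|\partial_1X_{i\bar j}|^2}{\lambda_j}.
$$
Keep only the term $j=1$ of the sum, and bound $f_i\lambda_i\Theta(g)_{i\bar i}$ using (5). This gives
$$
\partial_tW\le\sum_ia_i\Big(\partial_1\partial_{\bar1}X_{i\bar i}-\frac{|\partial_1X_{i\bar1}|^2}{\lambda_1}\Big)+C. \tag{8}
$$
Partial derivatives of $u$ commute, so
$$
\partial_1\partial_{\bar1}X_{i\bar i}=W_{i\bar i}+O(1),\qquad W_i=\partial_1X_{i\bar1}+e_i,
$$
where $e_i=\partial_i(\chi_{1\bar1}+g_{1\bar1})-\partial_1\chi_{i\bar1}$ is bounded. Since $W=\lambda_1+1$, the Cauchy–Schwarz inequality gives
$$
\frac{|W_i|^2}{W}=\frac{|\partial_1X_{i\bar1}+e_i|^2}{\lambda_1+1}\le\frac{|\partial_1X_{i\bar1}|^2}{\lambda_1}+|e_i|^2. \tag{9}
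$$
This is the purpose of the added $1$. By (8), (9) and $W\ge1$,
$$
(\partial_t-L)\log W=\frac1W\Big((\partial_t-L)W+\sum_ia_i\frac{|W_i|^2}W\Big)\le C(1+a).
$$
Also $|L\log g_{1\bar1}|\le Ca$. So the right side of (7) is at most $C_0(1+a)$, with $C_0$ independent of $A$.

*The left side of (7).* Take $Z$ from Lemma 2 with $\xi=dz^1$. By concavity,
$$
\varepsilon\le G(Z)\le G(X)+\sum_ia_i(Z-X)_{i\bar i}=(\partial_t-L)(u-v)-\varepsilon a+Ra_1 .
$$

Thus (7) yields $A\varepsilon(1+a)-ARa_1\le C_0(1+a)$. Choose $A=(C_0+1)/\varepsilon$. Then $1\le ARa_1\le CAR/\lambda_1$, which bounds $\lambda_1$. ∎

## 5. The oscillation estimate

The observation that an estimate of the form (3) controls the oscillation is due to Weinkove [We], and to Tosatti–Weinkove [TW] on Hermitian manifolds. Here is a direct proof.

**Lemma 4.** *Let $K,A>0$. If $\phi$ is admissible and $\operatorname{tr}_\omega\chi_\phi\le Ke^{A(\phi-\min\phi)}$, then $\operatorname{osc}\phi\le C(M,\omega,\chi,K,A)$.*

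*Proof.* Normalize $\min\phi=0$, and put $D=\max\phi$, $q=D-\phi\ge0$ and $h=e^{-A\phi}$.

By compactness, each $x\in M$ is the centre of a coordinate ball $B_x=\{|z|<1\}$ on which $\omega$ and $\chi$ are uniformly equivalent to the Euclidean metric. We may assume $B_x$ contains the metric ball of a fixed radius $\rho$ about $x$. Let $\Delta_0=\sum\partial_i\partial_{\bar i}$. If $\Delta_0w\ge-\kappa$ on $B_x$ with $\kappa\ge0$, then $w+\kappa|z|^2$ is subharmonic, so
$$
w(x)\le\big(\text{Euclidean mean of }w\text{ on }\{|z|<r\}\big)+\kappa r^2,\qquad 0<r\le1. \tag{10}
$$

*First, $\int_Mh\,\omega^n\ge1/C$.* The hypothesis gives $\Delta_0\phi\le Ce^{A\phi}$, so $\Delta_0h\ge-Ah\,\Delta_0\phi\ge-C$. Apply (10) at a minimum point of $\phi$, where $h=1$. It shows that the mean of $h$ on a ball of fixed small radius is at least $1/2$.

*Second, $\int_Mq\,\omega^n\le C$.* This is the standard $L^1$ bound, and we recall its proof. Admissibility gives $\Delta_0(-q)\ge-C$. By (10),
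$$
\int_{B_x}q\,\omega^n\le C(1+q(x))\qquad\text{for every }x\in M.
$$
Fix a finite cover of $M$ by nonempty open sets $U_j$ of diameter less than $\rho/2$. If $U_j$ meets $U_k$, then $U_k\subset B_x$ for every $x\in U_j$. Hence
$$
C^{-1}\inf_{U_k}q\le\int_{U_k}q\,\omega^n\le C\Big(1+\inf_{U_j}q\Big).
$$
Start from a set $U_j$ containing a zero of $q$. Since $M$ is connected, iterating this inequality bounds the integral over every $U_k$.

Finally, $\phi e^{-A\phi}\le1/A$ and $h\le1$, so
$$
Dh=qh+\phi h\le q+1/A .
$$
Integrating over $M$ gives $D\le C$. ∎

Estimate (3) involves the minimum of $u$ over all earlier times, while Lemma 4 needs the minimum at the present time. Condition (N) shows that they differ by a bounded amount.

**Proposition 5.** *Under (Cone) and (N), we have $\operatorname{osc}_Mu(\cdot,t)\le C$ and $\chi_u\le C\omega$ on $[0,T)$, with $C$ independent of $T$.*

*Proof.* Fix $t$, and choose $s\in[0,t]$ with $\min_Mu(\cdot,s)=m(t)$. Then $m(s)=\min_Mu(\cdot,s)$. So (3) and Lemma 4 apply at time $s$ and give
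$$
\max_Mu(\cdot,s)\le m(t)+C_1 .
$$
We claim that
$$
\min_Mu(\cdot,t)\le m(t)+C_1. \tag{11}
$$
This is clear if $s=t$. Otherwise the time average $\phi=\frac1{t-s}\int_s^tu(\cdot,\tau)\,d\tau$ is admissible. Since $G$ is concave, Jensen's inequality gives, at every point of $M$,
$$
u(\cdot,t)-u(\cdot,s)=\int_s^tG(\chi_{u(\cdot,\tau)})\,d\tau\le(t-s)\,G(\chi_\phi).
$$
By (N), the right side is nonpositive at some point $x$. There $u(x,t)\le u(x,s)\le m(t)+C_1$, which proves (11).

By (3) and (11), at time $t$ we have
$$
\operatorname{tr}_\omega\chi_u\le Ce^{AC_1}e^{A(u-\min_Mu(\cdot,t))}.
$$
Lemma 4 now bounds $\operatorname{osc}_Mu(\cdot,t)$, and the same inequality then bounds $\chi_u$. ∎

## 6. Proof of the Theorem

The remaining steps are standard. We use three classical results.

**(S1)** Short-time existence for smooth strictly parabolic equations on closed manifolds, and the interior Schauder estimates [Li].

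**(S2)** *The Evans–Krylov estimate* [Ev, Kr, WaL]. Let $B\subset\mathbb R^d$ be a ball, and let $w$ be a smooth solution on $B\times(0,\tau]$ of
$$
w_t=\inf_y\big\{a_y^{kl}(x)\,w_{kl}+h_y(x)\big\}.
$$
Assume $\nu I\le a_y\le\nu^{-1}I$ and $\|a_y\|_{C^2}+\|h_y\|_{C^2}\le\nu^{-1}$ for all $y$. Then for some $\gamma=\gamma(d,\nu)>0$, the $C^{2+\gamma,1+\gamma/2}$ norm of $w$ on $\frac12B\times[\tau/2,\tau]$ is bounded in terms of $B,\tau,\nu$ and $\sup|w|$.

**(S3)** *The Krylov–Safonov Harnack inequality* [KS], chained over a finite cover of $M$. Let $w\ge0$ be a smooth solution of $w_t=a^{i\bar j}w_{i\bar j}$ on $M\times[t,t+2]$, with $\nu g^{-1}\le(a^{i\bar j})\le\nu^{-1}g^{-1}$. Then
$$
\max_Mw(\cdot,t+1)\le C_H\min_Mw(\cdot,t+2),\qquad C_H=C_H(M,\omega,\nu)>1 .
$$

### Higher derivatives

Suppose that $\operatorname{osc}_Mu\le K$ and $\chi_u\le K\omega$ on $[0,T)$. Choose $\alpha$ with $c_\alpha>0$. By (6),
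$$
c_\alpha\lambda_{\min}^{-1}K^{1-\alpha}\le P(\chi_u,g)\le C .
$$
So in each of finitely many coordinate balls, the matrix $\chi_u$ stays in a compact set $\mathcal K$ of positive matrices. In particular $L$ is uniformly elliptic.

A concave function is the minimum of its tangent planes. Showing the dependence of $G$ on the point $z$, we can therefore write (2) as
$$
u_t=\min_{Y\in\mathcal K}\Big\{G(z,Y)+G^{i\bar j}(z,Y)\big(\chi_{i\bar j}+u_{i\bar j}-Y_{i\bar j}\big)\Big\}.
$$
In real coordinates this has the form required in (S2). Reductions of this kind are used in [WaY, TWWY, Ch].

By (6) and the oscillation bound, $u$ minus a suitable constant is uniformly bounded on each time interval of length at most $1$. Apply (S2), and then apply the Schauder estimates to the differentiated equation (2). For each fixed $\tau\in(0,T)$, all derivatives of $u$ of positive order are then bounded on $M\times[\tau,T)$. The bounds depend on $K$ and $\tau$, but not otherwise on $T$.

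### Proof of (a)

Let $[0,T)$ be the maximal interval of existence, and suppose $T<\infty$. Then (6) bounds $|u|$, and Proposition 3 bounds $\chi_u$. By the preceding paragraphs, $u$ extends smoothly to time $T$ and is admissible there. Short-time existence continues the solution past $T$, a contradiction. So $T=\infty$, and (3) is Proposition 3.

### Proof of (b)

By Proposition 5, the oscillation, the ellipticity constants and all derivatives of $u$ of positive order are bounded uniformly in time. We conclude with the oscillation decay argument of Cao [Ca].

Let $\mu_-(t)$ and $\mu_+(t)$ be the minimum and maximum of $u_t(\cdot,t)$, and put $\Omega=\mu_+-\mu_-$. By the maximum principle, the intervals $[\mu_-(t),\mu_+(t)]$ are nested. For fixed $s$, the functions $u_t-\mu_-(s)$ and $\mu_+(s)-u_t$ are nonnegative solutions of $w_t=Lw$ on $M\times[s,s+2]$. Their sum is $\Omega(s)$. Applying (S3) to both and adding gives
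$$
\Omega(s)\le C_H\big(\Omega(s)-\Omega(s+2)\big).
$$
Hence $\Omega(t)\le Ce^{-2\delta t}$ for some $\delta>0$. The nested intervals shrink to a number $\beta$, and $|u_t-\beta|\le Ce^{-2\delta t}$. So $u-\beta t$ converges uniformly, at the same rate, to a function $u_\infty$.

The uniform estimates show that $u_\infty$ is smooth and admissible. The interpolation inequality $\|w\|_{C^k}^2\le C_k\|w\|_{C^0}\|w\|_{C^{2k}}$ gives convergence in $C^k$ at the rate $e^{-\delta t}$. Passing to the limit in (2) gives $G(\chi_{u_\infty})=\beta$. Thus $F(\chi_{u_\infty})$ is a constant $b$ with $\Phi(b)=\beta$.

If $\phi$ and $\phi'$ are admissible, then $\chi_\phi\le\chi_{\phi'}$ at a maximum point of $\phi-\phi'$. Therefore
$$
\min_MF(\chi_\phi)\le\max_MF(\chi_{\phi'}). \tag{12}
$$
Applying this to two solutions of (1), in both orders, shows that $b$ is unique.

### Proof of (c)

In case (i) we have $F(\chi)\le0$, so (N) follows from (12) with $\phi'=0$.

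In case (ii), Stokes' theorem gives, for every admissible $\phi$,
$$
\int_M\chi_\phi^n=c\sum_\alpha b_\alpha\int_M\chi_\phi^{n-\alpha}\wedge\omega^\alpha
\le\int_M\psi\sum_\alpha b_\alpha\chi_\phi^{n-\alpha}\wedge\omega^\alpha .
$$
So $F(\chi_\phi)$ cannot be positive everywhere, which is (N). If $\psi\equiv c$, equality holds, and integrating (1) gives $b=0$. ∎

**Remark.** For $\Phi(s)=s$, the hypotheses are necessary up to a constant rescaling of $\psi$. Suppose (1) has an admissible solution $(\phi,b)$, and replace $\psi$ by $e^b\psi$. This only subtracts $bt$ from the flow. Now $F(\chi_\phi)=0$, so (N) holds by (12). In a diagonalizing frame, (Cone) for $v=\phi$ says that, for each $i$, deleting the terms containing $\lambda_i^{-1}$ from $\psi P$ leaves a number less than $1$. This holds because $\psi P=1$. So whenever (1) has an admissible solution, the normalized flow converges to a solution from every admissible initial datum.
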